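# Incompressibility of $H$-Free Edge Editing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $H$-free edge editing problem asks whether at most $k$ edge additions and deletions can rid a graph of all induced copies of a fixed graph $H$. Marx and Sandeep conjectured that, when $H$ has at least five vertices, the problem has a polynomial kernel only if $H$ is complete or edgeless. Assuming NP $\not\subseteq$ coNP/poly, we prove the conjecture for

- every graph on six or more vertices, and
- every graph on five vertices other than the bull, the dart, the fork, and their complements.

In particular, prison-free edge editing has no polynomial kernel. This answers an open question, and it stands in contrast to the known polynomial kernel for prison-free edge deletion.

## 1 Introduction

In the $H$-free edge editing problem, we may add and delete at most $k$ edges in total, and the resulting graph must have no induced copy of $H$. Allowing only one of the two operations gives the completion and the edge deletion problems. All three are fixed-parameter tractable [5], so attention has turned to their kernels.

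Kratsch and Wahlström [11] found the first graph $H$ for which no polynomial kernel exists, unless NP $\subseteq$ coNP/poly. Guillemot et al. [10] added long paths and cycles for edge deletion, and Cai and Cai [6] settled all paths, cycles, and 3-connected graphs. On the other side, there is a polynomial kernel when $H$ is complete [14], and hence also when $H$ is edgeless. Marx and Sandeep [12] conjectured that, for editing, these are the only positive cases with five or more vertices. They showed that the conjecture would follow from nine cases on five vertices.

Bel Houari-Durand, Eiben, and Wahlström [2] later gave a polynomial kernel for prison-free edge deletion, refuting the corresponding conjecture for edge deletion. They also ruled out a polynomial kernel for prison-free completion. The editing problem remained open. Recently, Tian, Pan, and Xiao [13] excluded kernels with fewer than roughly $k^{1.5}$ vertices for it.

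Our results are summarized in Table 1, and the graphs involved are described in Table 2. An *ear* on a pair $xy$ is a vertex whose neighborhood is $\{x,y\}$.

**Theorem 1.1.** *Let $H$ be a graph on at least five vertices that is neither complete nor edgeless. If neither $H$ nor its complement is the bull, the dart, or the fork, then $H$-free edge editing has no polynomial kernel, unless* NP $\subseteq$ coNP/poly.

| $H$ | previous result | our result |
|---|---|---|
| prison | open [2, 13] | no polynomial kernel |
| six or more vertices | conditional on nine cases [12] | polynomial kernel iff complete or edgeless |
| five vertices | nine cases open [12] | three cases open |

*Table 1: Main results. Cases are counted up to complementation.*

We do not settle the three remaining cases. Nor do we settle the claw, the last open case on four vertices [13].

| name | description |
|---|---|
| diamond | $K_4$ minus an edge |
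| prison | $K_4$ with one ear |
| gem | $P_4$ with a universal vertex |
| book $B_r$, $r\ge3$ | $K_2$ with $r$ ears |
| $Q_m$, $m\in\{4,5\}$ | $K_m$ with two ears on each of two disjoint edges |
| $L_j$, $j\in\{1,2\}$ | $K_4$ with a pendant vertex at each of $j$ vertices |
| $R_{t,a}$, $t\ge 2$, $a\ge0$ | $K_{2,t}$ with one vertex of the $t$-side replaced by two true twins, and $a$ ears on these twins |
| bull | a triangle with a pendant vertex at each of two vertices |
| dart | a diamond with a pendant vertex at a vertex of degree three |
| fork | $K_{1,3}$ with one edge subdivided |

*Table 2: The named graphs.*

Our method resembles an idea from the kernel of Cao and Ke [7] for split edge deletion. They work with annotated instances, and they remove the annotations by adding a clique of only $\sqrt{2k}+1$ vertices. This suffices because disobeying an annotation costs quadratically many edges in the order of the clique.

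We use a similar gap between linear and quadratic costs for lower bounds. Take vertex sets of a size $p$ somewhat above the square root of the budget. Changing the adjacency between two such sets costs about $p^2$, which is too much. Changing the adjacency between one such set and a single vertex costs $p$, which can be paid many times. We can thus forbid some modifications while allowing others.

This addresses the main obstacle for editing. The usual way to forbid a modification is to glue many near-copies of $H$ along the pair in question [6], and for graphs of low connectivity this creates unwanted copies of $H$. With our method, a single vertex can often carry all the allowed modifications.

Section 3 sets up the annotated instances. Sections 4 and 5 treat the prison and several other explicit graphs. Section 6 gives a general construction and shows that a smallest counterexample to Theorem 1.1 cannot exist.

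Several ingredients are borrowed. Choosing an instance along a binary tree goes back to Kratsch and Wahlström [11]. Rule 6.1 is due to Aravind, Sandeep, and Sivadasan [1]. Its use for shrinking a counterexample follows Marx and Sandeep [12], who had also treated some of our intermediate graphs; we do not rely on their case analysis. Lemma 5.3 uses the idea, known from De Biasi and Lauri [8], that repairing a coloring is incompressible.

## 2 Preliminaries

Graphs are finite, simple, and undirected. We write $\overline G$ for the complement of $G$ and $G+G'$ for a disjoint union. A *copy* always means an induced copy. Two vertex sets are *complete* to each other if all edges between them are present, and *anticomplete* if none is. A *hole* is an induced cycle on at least four vertices. Split graphs are precisely the $\{2K_2,C_4,C_5\}$-free graphs [9].

Distinct vertices $u,v$ are *true twins* if $N[u]=N[v]$, and *false twins* if $N(u)=N(v)$. No vertex has twins of both kinds. To *flip* a pair of vertices is to change their adjacency.

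> **$H$-free edge editing**
>
> *Input:* A graph $G$ and a nonnegative integer $k$.
>
> *Output:* Can $G$ be made $H$-free by flipping at most $k$ pairs?

We call $H$ *hard* if this problem has no polynomial kernel unless NP $\subseteq$ coNP/poly. Kernels are allowed to increase the parameter. A graph is hard if and only if its complement is.

**Theorem 2.1** ([6]). *A graph is hard if it is 3-connected and not complete, a cycle on at least four vertices, or a path on at least five vertices.*

The problem is NP-complete whenever $H$ has at least three vertices [1]. We may therefore use two standard ways of showing that $H$ is hard.

- *Reduction* [4]. For some hard graph $H'$, reduce $H'$-free edge editing to $H$-free edge editing in polynomial time, with a polynomially bounded parameter.
- *Cross-composition* [3]. Take $N$ instances of an NP-hard problem, each of size at most $s$. They may be assumed to agree on some numerical values bounded by $s$. In polynomial time, build one instance that is a yes-instance if and only if one of the inputs is, with parameter polynomial in $s+\log N$.

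By repeating inputs, we always assume that $N=2^d$ with $d\ge1$.

## 3 Annotated instances

Fix $H$, and let $h=|V(H)|$. A *template* is a graph $X$ in which every vertex is *light*, *medium*, or *heavy*. Every medium or heavy vertex has a *type*, either clique or independent. A *blow-up* of $X$ replaces each such vertex by a nonempty *class* of twins, which is a clique or an independent set according to the type.

A template is *safe* if all its blow-ups are $H$-free. Suppose that $X$ is $H$-free. Then it is safe if all types are clique and $H$ has no true twins. It is also safe if all types are independent and $H$ has no false twins.

A pair is *flexible* if one end is light and the other is light or medium. An *edit* of $X$ is a template obtained by flipping flexible pairs. An edit $X'$ is a *witness* if the following blow-up of $X'$ is $H$-free. Every heavy class has $h$ vertices. Every medium class has $h$ vertices if $X$ has at most three light vertices, and one vertex otherwise.

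The next rule removes the annotations.

**Rule 3.1.** *Given a template $X$ and a positive integer $k$, let $q=8(k+1)^2h^2$ and $p=8(k+1)q$. Let $G$ be the blow-up in which medium classes have $p$ vertices and heavy classes have $2kp+h$ vertices. Return $(G,kp)$.*

**Lemma 3.1.** *If $X$ has a safe edit with at most $k$ flips, then $(G,kp)$ is a yes-instance. If $(G,kp)$ is a yes-instance, then $X$ has a witness. If, in addition, $X$ has only one light vertex, then it has a witness with at most $k$ flips.*

*Proof.* A flexible pair corresponds to at most $p$ pairs of $G$, and the first assertion follows.

Let $F$ be a solution to $(G,kp)$. From every heavy class, take $h$ vertices incident to no pair of $F$. From every medium class, we first choose a pool of at least $q$ vertices.

- If there are more than three light vertices, the pool is the whole class.
- If there are at most three, choose a pool whose vertices have the same light neighbors after $F$ is applied. This is possible because $p/8\ge q$.
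- If there is only one light vertex $u$, we choose more carefully. The pool consists of the vertices whose pair with $u$ is not in $F$, provided that there are at least $q$ of them. Otherwise it consists of the remaining vertices, of which there are more than $p-q$. The second case occurs for at most $k$ classes, because $(k+1)(p-q)\ge kp$.

Draw the required number of vertices from each pool, uniformly and independently. A pair with both ends in medium classes is drawn with probability at most $(h/q)^2$. Since $kp(h/q)^2<1$, some outcome contains no such pair of $F$. After $F$ is applied, the chosen vertices and the light vertices induce the required blow-up of an edit of $X$, and this graph is $H$-free. ∎

Most of our compositions pass through one intermediate problem. A *selection instance* consists of

- a set of elements, partitioned into *groups* of size two or three;
- a set of *conflicts*, each a pair of elements from different groups;
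- an initial selection $S_0$ and a positive integer $k$.

A *selection* contains one element of each group, and it is *valid* if it contains no conflict. The selection $S_0$ need not be valid. The instance is *$g$-sparse* if every element is in at most $k$ conflicts, every conflict has an end in a group of size two, and the multigraph formed by the groups and conflicts has no cycle of length at most $g$.

**Lemma 3.2.** *Fix $g\ge3$. Suppose that, for every $g$-sparse instance and every selection $S$, one can build in polynomial time a template $X(S)$ with the following properties.*

1. *$X(S)$ is an edit of $X(S_0)$. It has $O(k^2)$ flips if $S$ and $S_0$ differ in at most $k$ groups.*
2. *If $S$ is valid, then $X(S)$ is safe.*
3. *If $X(S_0)$ has a witness, then there is a valid selection.*

*Then $H$ is hard.*

*Proof.* We cross-compose 3-SAT. Place formulas $\varphi_1,\dots,\varphi_N$ at the leaves of a complete binary tree. Each has at most $s$ clauses, and each clause has three distinct variables.

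Every inner node receives a group $\{\mathrm{idle},\mathrm{left},\mathrm{right}\}$, except that the root has no idle element. Every clause $\ell_1\vee\ell_2\vee\ell_3$ receives a first group $\{\mathrm{idle},\ell_1,\mathrm{rest}\}$ and a second group $\{\mathrm{idle},\ell_2,\ell_3\}$. The conflicts are as follows.

- The element left (right) of a node conflicts with the idle element of its left (right) child. If that child is the leaf of $\varphi_i$, it conflicts with the idle element of the first group of every clause of $\varphi_i$.
- The element rest conflicts with the idle element of the second group of the same clause.
- Opposite literals of the same formula conflict.

Let $S_0$ choose left at the root and idle elsewhere. A valid selection leads from the root to a formula, and it chooses consistent literals from all clauses of that formula. Conversely, if some formula is satisfiable, then there is a valid selection that differs from $S_0$ in at most $d+2s$ groups.

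To make the instance sparse, replace each conflict $vw$ by new groups $\{x_1,y_1\},\dots,\{x_g,y_g\}$ and the conflicts $vx_1,y_1x_2,\dots,y_{g-1}x_g,y_gw$. Extend a selection by choosing all $y_i$ if $v$ is selected, and all $x_i$ otherwise. Valid selections extend to valid selections, and every valid selection of the new instance restricts to a valid one. Each element is in $O(s)$ conflicts, so a value $k=O(gs(d+s))$ suffices.

Now apply Rule 3.1 to $X(S_0)$, using the bound in property 1. By Lemma 3.1, the result is a yes-instance if and only if some formula is satisfiable. ∎

In all our constructions, changing the choice in one group causes a constant number of flips for that group and for each of its conflicts. Property 1 is then immediate, and we verify only the other two. Unless stated otherwise, $g=3$.

## 4 The prison, the gem, and the books

A connected graph is *triangle-connected* if every edge is in a triangle, and any two triangles are linked by a sequence of triangles in which consecutive ones share an edge. The prison, the gem, the books, $Q_4$, and $Q_5$ are all triangle-connected.

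We use gadgets that meet the rest of a template only in their *terminals*. A *switch* $(a,b,c)$ has light terminals $a$ and $c$, and a terminal $b$ that is either light or medium of independent type. It has two states, which are edits of each other. We require the following, where $X'$ is any witness of a template containing the switch.

- **(S1)** Both states are safe. State A contains the edge $ca$ but not $cb$. State B contains $cb$ but not $ca$.
- **(S2)** $X'$ contains $ca$ or $cb$.
- **(S3)** If $X'$ contains $ca$, then no vertex outside the gadget is adjacent in $X'$ to both $c$ and $a$.

A *bond* is a safe gadget with two adjacent light terminals $c,a$, such that every witness contains $ca$ and satisfies (S3).

**Lemma 4.1.** *A triangle-connected graph that has a switch and a bond is hard.*

*Proof.* For each group, take three light vertices $t_1,t_2,t_3$. Assign its elements to distinct pairs $t_it_{i+1}$, with indices modulo three. For the element $v$ assigned to $t_it_{i+1}$, add a switch $(a_v,b_v,c_v)$ with $c_v=t_i$, $a_v=t_{i+1}$, and a new terminal $b_v$. An unassigned pair receives a bond.

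For each conflict $e=vw$, with its ends in a fixed order, add light vertices $a_e,c_e,c'_e$. Add switches $(a_e,b_v,c_e)$ and $(a_e,b_w,c'_e)$, and bonds on $c_vc_e$, $c_ec'_e$, and $c'_ec_w$.

Two gadgets share at most one terminal. Consider the triples of terminals that are not in one gadget, but each of whose pairs is in some gadget. They are precisely
$$\{t_1,t_2,t_3\},\qquad \{c_v,b_v,c_e\},\qquad \{c_w,b_w,c'_e\},\qquad \{c_e,a_e,c'_e\}.\tag{1}$$

In $X(S)$, the switch of an element is in state B if the element is selected, and in state A otherwise. For $e=vw$, the two switches are in states A and B, respectively, if $v\in S$. They are in states B and A otherwise.

If $S$ is valid, then no triple in (1) is a triangle. Terminals are light or of independent type, so every triangle of a blow-up lies in one gadget. Every edge belongs to exactly one gadget, so a copy of the triangle-connected graph $H$ would lie in one gadget. This is impossible, as the gadgets are safe.

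Conversely, take a witness. By (S3), no triple in (1) is a triangle. Hence every group has an element $v$ for which $c_va_v$ is absent, and then $c_vb_v$ is present by (S2). Select one such element from each group.

Suppose that both ends of a conflict $e=vw$ are selected. Then $c_eb_v$ and $c'_eb_w$ are absent, so $c_ea_e$ and $c'_ea_e$ are present. This makes $\{c_e,a_e,c'_e\}$ a triangle, a contradiction. Lemma 3.2 now applies. ∎

**Theorem 4.2.** *The prison, the gem, the books $B_r$ with $r\ge 3$, and the graphs $Q_4$ and $Q_5$ are hard.*

*Proof.* We give a switch and a bond for each graph.

*The prison.* Let $a,c$ be light, $b,d$ medium, and $x,y,z$ heavy. All types are independent. The vertices $x$ and $y$ are adjacent to each other and to $a,b,c,d$. The vertex $z$ is adjacent only to $a$ and $d$. The set $\{a,b,c,d\}$ induces a complete bipartite graph. Its sides are $\{a,d\}$ and $\{b,c\}$ in state A, and $\{a,c,d\}$ and $\{b\}$ in state B.

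In a blow-up, the class of $z$ meets no triangle, and the rest is complete multipartite. This gives (S1).

In a witness, any edge within $\{a,b,c,d\}$ forms a $K_4$ with $x$ and $y$. A vertex adjacent to both ends of that edge, but not to $x$ or $y$, completes a prison. This gives (S3), and because of $z$ it shows that $ad$ is absent. Three vertices of $\{a,b,c,d\}$ that span exactly one edge also form a prison with $x$ and $y$. Thus nonadjacency is transitive on this set. The pair $bd$ is not flexible, so it is an edge. Hence $bc$, $ca$, and $ad$ cannot all be absent, which gives (S2).

The bond is state A with $b$ made heavy.

*The gem.* Let $a,b,c$ be light and $x,y,z$ heavy, of any type. The vertex $x$ is adjacent to the other five. The remaining edges are $ab,az,by,cy,cz,yz$, together with $ca$ in state A and $cb$ in state B.

In state A the set $\{a,y\}$ is complete to $\{b,c,z\}$, and in state B the set $\{b,z\}$ is complete to $\{a,c,y\}$. Both states and all their blow-ups are therefore $P_4$-free, which gives (S1).

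A witness contains $ab$, since otherwise $azyb$ is a $P_4$ in $N(x)$. It contains $ca$ or $cb$, since otherwise $bazc$ is such a path. If $ca$ is present and an outside vertex $v$ is adjacent to both ends, then $vaxy$ is a $P_4$ in $N(c)$. This gives (S2) and (S3).

The bond is again state A with $b$ made heavy.

*The books and $Q_m$.* Let $J$ be obtained from $H$ by merging each pair of true twins into one vertex. For $B_r$, this is a star with center $\tau$ and $r$ leaves. For $Q_m$, it has adjacent vertices $\tau,\tau'$ with two leaves each, and a common neighbor of $\tau,\tau'$ when $m=5$. Let $e_1,e_2$ be leaves at $\tau$, and let $e_3$ be a third leaf.

The switch has light terminals $a,b,c$ and is the union of three modified copies of $J$.

- In $J_1$, the leaves $e_1,e_2,e_3$ are identified with $c,a,b$, respectively.
- In $J_2$, the leaves $e_1,e_2$ are deleted, and $\tau$ is replaced by the two vertices $c$ and $a$. Both inherit the remaining neighbors of $\tau$.
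- In $J_3$, the vertex $\tau$ is replaced in the same way by $a$ and $b$.

All other vertices are heavy, of clique type. We write $\tau_i,\tau'_i$ for the copies of $\tau,\tau'$ in $J_i$. The only edge among the terminals is $ca$ in state A, and $cb$ in state B.

If a witness contains $ab$, then the blow-up of $J_3$ contains $H$. If it contains none of $ab,ca,cb$, then the blow-up of $J_1$ contains $H$. This gives (S2). Suppose that it contains $ca$, and that an outside vertex $v$ is adjacent to both ends. Then $v$ and $\tau_1$ supply the two missing ears of $J_2$, and we obtain $H$. This gives (S3).

It remains to check (S1). For $B_r$, no heavy vertex has $r$ pairwise nonadjacent neighbors, in either state. The edge $ca$ has $r-1$ common neighbors in the template, and $cb$ has one. Hence no edge of a blow-up has $r$ pairwise nonadjacent common neighbors.

For $Q_m$, call an edge *rich* if it has three pairwise nonadjacent common neighbors. Both edges of $Q_m$ that carry ears are rich. In a blow-up of either state, every rich edge lies inside the class of $\tau_1$, $\tau'_1$, $\tau'_2$, or $\tau'_3$. The two rich edges of a copy of $Q_m$ lie in distinct adjacent classes, hence in those of $\tau_1$ and $\tau'_1$. Its four ears must then include $a$, $b$, and $c$. This is impossible, because $ca$ or $cb$ is an edge.

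The bond is state A without $J_3$, with $b$ made heavy of clique type. The same checks apply to it. ∎

## 5 Cliques, diamonds, and bicliques

All constructions in this section except the third have a single light vertex $u$.

**Lemma 5.1.** *For $t\ge4$, the graph $K_t+K_1$ is hard. Hence so is its complement $K_{1,t}$.*

*Proof.* The graph has no false twins, and all types are independent. The elements are medium vertices, and each conflict is an edge. Extend every group, with new heavy vertices, to a clique of order $t-1$. Call the resulting graph $W$. All its triangles lie within extended groups.

Add a heavy vertex $z$, and a clique $C$ of $t-2$ heavy vertices complete to $V(W)\cup\{z\}$. In $X(S)$, the neighborhood of $u$ is $V(W)\setminus S$.

Let $S$ be valid. No $K_t$ contains $u$, because $u$ has a non-neighbor in every extended group. Every other $K_t$ meets $C$, so only $u$ can be anticomplete to it. But the non-neighbors of $u$ contain no clique of order $t$. Thus $X(S)$ is safe.

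In a witness, every group contains a non-neighbor of $u$. Otherwise the extended group and $u$ form a $K_t$ anticomplete to $z$. Two non-neighbors of $u$ cannot be in conflict, as they would form with $C$ a $K_t$ anticomplete to $u$. Hence a valid selection exists. ∎

**Lemma 5.2.** *The graphs $L_1$ and $L_2$ are hard.*

*Proof.* Neither graph has false twins, and all types are independent. The elements are medium vertices. Make every group a triangle, adding a heavy *filler* if it has size two. Add a heavy *apex* complete to each triangle.

Let $vw$ be a conflict, where $w$ is in a group of size two. Let the two triangles be $\{v,v',v''\}$ and $\{w,w',f\}$, where $f$ is the filler. Join them by all edges except $vf$, $v'w$, and $v''w'$. Add a heavy *guard* adjacent to $v,v',f,w$. These four vertices induce a $C_4$.

Add a further heavy vertex $z$. In $X(S)$, the neighbors of $u$ are $z$, the apexes, the guards, and the elements of $S$. For $L_2$ only, attach a new heavy pendant vertex to every guard and to one vertex of every triangle.

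Let $S$ be valid. Apexes and guards are pairwise nonadjacent. An apex has only one selected neighbor. In the $C_4$ of a guard, only the edge $vw$ could have both ends selected, and it does not. By sparseness, no three selected elements form a triangle. So $N(u)$ is triangle-free.

Two joined triangles contain no $K_4$. It follows that every $K_4$ consists of a group triangle and its apex. Every other vertex has zero or two neighbors in this $K_4$, with the exception of the one pendant vertex added for $L_2$. Thus $X(S)$ is safe.

Now take a witness. If $u$ has no neighbor in some group, then $u$ is pendant at the apex of the $K_4$ of that group. If $u$ is adjacent to both ends of a conflict, then these three vertices and the guard form a $K_4$, with $z$ pendant at $u$. Either case gives $L_1$, and with the added pendant vertices it gives $L_2$. Hence a valid selection exists. ∎

**Lemma 5.3.** *For $j\ge1$, the disjoint union of a diamond and $j$ isolated vertices is hard.*

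*Proof.* We first turn selections into proper colorings of a graph $U$, with colors $1,2,3$ taken modulo three. Each group is a medium vertex of $U$, and its elements are identified with distinct colors. To forbid a color at a vertex, we give it a new heavy neighbor of that color. In this way we forbid the unused color at every group of size two.

Consider a conflict $vw$, where $v$ has color $i$ and $w$ has color $i'$. Choose $m\in\{2,3,4\}$ with $i+m\equiv i'$. Join the two groups by a path with medium inner vertices $x_1,\dots,x_m$, and allow only the colors $i+l-1$ and $i+l$ at $x_l$.

If the first group has color $i$, then each $x_l$ is forced to have color $i+l$. The second group then cannot have color $i'$. Thus every proper coloring gives a valid selection.

Conversely, given a selection, color the inner vertices as follows:

- $(i+1,\dots,i+m)$ if $v$ is selected;
- $(i,\dots,i+m-1)$ if $w$ is selected and $v$ is not;
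- $(i,i+2,i+3,\dots,i+m)$ if neither is selected.

The coloring is proper when the selection is valid. Finally, add to $U$ an isolated heavy vertex $y_i$ of each color $i$. The graph $U$ is triangle-free, and all its vertices have independent type.

The template $X(S)$ consists of $U$, a triangle of light vertices $z_1,z_2,z_3$, and three heavy vertices $r_{12},r_{13},r_{23}$ of clique type. The vertex $r_{ii'}$ is adjacent only to $z_i$ and $z_{i'}$. A vertex of $U$ is adjacent to $z_i$ if and only if it has color $i$.

If the coloring is proper, then no triangle of a blow-up meets the classes of $U$. Every diamond therefore contains $z_1,z_2,z_3$, and every vertex has a neighbor among these three. Thus $X(S)$ is safe.

Take a witness. It contains $z_1z_2$. Otherwise $z_1$, $z_2$, and two vertices of the class of $r_{12}$ form a diamond anticomplete to the class of $y_3$. Likewise it contains $z_1z_3$ and $z_2z_3$.

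Every vertex of $U$ is adjacent to some $z_i$, since otherwise its class is anticomplete to the diamond $\{z_1,z_2,z_3,r_{12}\}$. Adjacent vertices $x,x'$ of $U$ have no common neighbor $z_i$. Otherwise $z_i$, $x$, and two vertices of the class of $x'$ form a diamond anticomplete to the class of $y_{i+1}$. We thus obtain a proper coloring in which the heavy vertices keep their colors. ∎

The last construction counts flips, and it does not use selections.

**Lemma 5.4.** *Let $t\ge2$ and $a\ge0$. Every induced subgraph $H$ of $R_{t,a}$ that contains a copy of $K_{2,t}$ is hard.*

*Proof.* We cross-compose vertex cover instances $(G_i,c)$, each with $m$ edges. Build a graph $W$ as follows. Start from a complete binary tree of depth $d$, and add each $G_i$ with all its edges subdivided once. Call the subdividing vertices *edge nodes*. Join the $i$th leaf to each edge node of $G_i$ through a new *link*. Attach a pendant *anchor* to every leaf and every link. The graph $W$ has girth at least six.

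The root and the anchors are heavy, and the other vertices of $W$ are medium. The light vertex $u$ is adjacent to every vertex of $W$ except the root.

For any two vertices at distance two in $W$, add $t-2$ heavy ears on them. Attach $a$ new heavy pendant vertices to every vertex of $W$. All types are clique. Apply Rule 3.1 with $k=d+2m+c$.

In an edit, call a vertex of $W$ *black* if it is adjacent to $u$, and *white* otherwise. Call the edit *good* if every white vertex has at most one black neighbor in $W$.

Every witness is good. Indeed, suppose that a white vertex $w$ has black neighbors $x$ and $y$. Take $x,y,u$, the $t-2$ ears on $xy$, two vertices of the class of $w$, and the $a$ new pendant vertices at $w$. They induce $R_{t,a}$.

Every good edit is $K_{2,t}$-free. To see this, we show that no two nonadjacent vertices have $t$ pairwise nonadjacent common neighbors.

- The vertex $u$ and a white vertex have at most one common neighbor.
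- Two vertices at distance two in $W$ have as common neighbors their middle vertex, $t-2$ ears, and possibly $u$. If $u$ is among them, then the middle vertex is black, hence adjacent to $u$.
- Two other nonadjacent vertices of $W$ have no common neighbor except possibly $u$.
- The added pendant vertices have degree one. The ears have degree two, and they exist only when $t\ge3$.

Since $K_{2,t}$ has no true twins, good edits are safe.

In a good edit, the white vertices include a path from the root to some leaf $i$. Because anchors are black, they also include all links and edge nodes of $G_i$, and hence a vertex cover of $G_i$. Conversely, such a path, these links and edge nodes, and any vertex cover of $G_i$ form the white set of a good edit. So a good edit with at most $k$ flips exists if and only if some $G_i$ has a vertex cover of size at most $c$. Lemma 3.1 concludes the proof. ∎

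## 6 The dichotomy

We need two reductions between different forbidden graphs. A block is *big* if it is neither complete nor a diamond. Each rule takes an instance $(G,k)$ of $H'$-free edge editing and returns an instance $(G',k)$ of $H$-free edge editing.

**Rule 6.1** ([1]). *Let $H'$ be induced by the vertices of $H$ of degree greater than $d$. For every injection $f:V(H')\to V(G)$, add $2k+1$ copies of $H-V(H')$. Join each to the image of $f$ as in $H$.*

**Rule 6.2.** *Let $H'$ be the only big block of $H$. For every $v\in V(G)$ and every $x\in V(H')$, add $2k+1$ copies of the component of $H-E(H')$ containing $x$, identifying $x$ with $v$. Also add $2k+1$ copies of every component of $H$ that is disjoint from $H'$.*

*Safeness of Rules 6.1 and 6.2.* After at most $k$ flips, among any $2k+1$ added copies there is one whose new vertices are untouched. Hence a copy of $H'$ on the original vertices extends to a copy of $H$. Thus a solution to $(G',k)$ restricts to a solution to $(G,k)$.

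Conversely, apply a solution of $(G,k)$ to $G'$. In Rule 6.1, new vertices have degree at most $d$, so a copy of $H$ would contain a copy of $H'$ on original vertices. In Rule 6.2, every new block is complete or a diamond, so there is no copy of $H'$ at all. ∎

A *degree part* of $H$ is a nonempty proper subgraph induced by the vertices of degree greater than $d$, or by those of degree at most $d$, for some $d$. By Rule 6.1 and complementation, a graph with a hard degree part is hard.

Let $\mathcal E$ consist of the complete graphs, the edgeless graphs, the graphs on at most four vertices other than $C_4$ and $2K_2$, and the bull, the dart, the fork, and their complements. We show that every graph outside $\mathcal E$ is hard. The following facts can be read off this list.

- **(E1)** All members are split graphs. Those with six or more vertices are complete or edgeless. None contains the prison or $K_2+3K_1$.
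- **(E2)** A 2-connected member is complete or a diamond.
- **(E3)** A member with both true twins and false twins is the diamond or its complement $K_2+2K_1$.
- **(E4)** A member with two isolated vertices is edgeless or $K_2+2K_1$. A member with two universal vertices is complete or a diamond.

For the rest of the section, suppose that $H\notin\mathcal E$ is not hard, and that its order $n$ is as small as possible. Then $\overline H$ is also such a graph, and $n\ge5$ by Theorem 2.1.

**Proposition 6.1.** *The following hold for both $H$ and $\overline H$.*

1. *Every degree part is in $\mathcal E$.*
2. *The graph is not 3-connected, and it has a complete bipartite subgraph, not necessarily induced, on $n-2$ vertices with both sides nonempty.*
3. *If the graph has exactly one big block, then it is 2-connected.*

*Proof.* The first assertion follows from minimality. Neither graph is 3-connected, by Theorem 2.1. So the complement of each can be disconnected by removing exactly two vertices, which gives the second assertion. The third follows from Rule 6.2, (E2), and minimality. ∎

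**Lemma 6.2.** *One of $H$ and $\overline H$ is 2-connected, and $n\ge6$.*

*Proof.* Suppose first that neither graph has a big block. Then $H$ is $\{2K_2,C_4,C_5\}$-free. Partition it into a clique $K$ and a maximum independent set $I$.

Suppose that $|I|\ge4$. In $\overline H$, the block containing $I$ must be complete, so each vertex of $K$ has at most one non-neighbor in $I$. If $|K|=1$, then $H$ is $K_{1,t}$ with $t\ge4$, or $K_{1,t}+K_1$ with $t\ge3$. The former is hard by Lemma 5.1. The latter is $\overline{L_1}$ when $t=3$, and it has the hard degree part $K_{1,t}$ otherwise. If $|K|\ge2$, then two vertices of $K$ have at least two common neighbors in $I$, so their block is a diamond. This forces $|K|=2$, $|I|=4$, and $H=\overline{L_2}$. These cases contradict Lemma 5.2.

By symmetry, $H$ has no clique and no independent set of order four, so $n\le6$. Suppose that $n=6$. Then $|K|=|I|=3$. At most one vertex of $I$ has two neighbors in $K$, so there are at most four edges between $K$ and $I$. Likewise there are at most four non-edges. This is impossible, as there are nine pairs.

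If $n=5$, we may assume that $|K|=2$ and $|I|=3$. Both vertices of $K$ have a neighbor in $I$. One of them has at least two, since otherwise $\overline H$ has a big block. Count the vertices of $I$ complete to $K$.

- If there are two, then $H$ is the dart or a diamond plus an isolated vertex.
- If there is one, then $H$ is the bull or the complement of one of the two graphs just named.
- If there is none, then $H$ is the fork.

There cannot be three, as $B_3$ is a big block. Each listed graph is in $\mathcal E$ or is hard by Lemma 5.3.

We may therefore assume that $H$ has a big block. If it has only one, then it is 2-connected. Otherwise, for some vertex $v$, the graph $H-v$ can be partitioned into two anticomplete sets, each of size at least three and spanning an edge. Then $\overline H$ has a big block on at least $n-1$ vertices. This is its only big block, so $\overline H$ is 2-connected.

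Finally, there are nine 2-connected non-complete graphs on five vertices. Theorem 2.1 covers $C_5$, $\overline{P_5}$, the wheel, and $K_5$ minus an edge. Lemma 5.4 covers $K_{2,3}$ and $R_{2,0}$. Theorem 4.2 covers the prison, the gem, and $B_3$. Hence $n\ge6$. ∎

**Lemma 6.3.** *One of $H$ and $\overline H$ is 2-connected and has a vertex of degree two.*

*Proof.* Assume that $H$ is 2-connected with minimum degree at least three. Removing some pair $\{x,y\}$ leaves a partition into nonempty anticomplete sets $P$ and $P'$, and each spans an edge. So $\overline H$ has a big block on at least $n-2$ vertices. Its other blocks have at most three vertices, so $\overline H$ is 2-connected.

Suppose that $\overline H$ also has minimum degree at least three. Then removing some pair $Z$ from $H$ leaves a partition into sets $A$ and $B$ that are complete to each other, each containing a non-edge.

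The graph $H-(Z\cup\{x,y\})$ and its complement cannot both be disconnected. Hence one of $P,P',A,B$ is contained in $Z\cup\{x,y\}$. By symmetry, we may assume that $P=Z$. The two vertices of $P$ then have degree three, and they are adjacent to each other and to $x$ and $y$. Both $x$ and $y$ have degree at least four.

Say $x\in A$. It has at least three non-neighbors, all in $A$. Thus $|A|\ge4$, and every vertex of $B$ has degree at least four. Let $L$ be the set of vertices of degree three. Both $H[L]$ and $H-L$ are degree parts, hence split graphs.

As $H-L$ is $C_4$-free, $A\setminus L$ is a clique. So the non-neighbors of $x$ lie in $L$. They are anticomplete to $P$, and they are independent because $H[L]$ is $2K_2$-free. Thus $H[L]$ contains $K_2+3K_1$, contradicting (E1). ∎

Henceforth $H$ is 2-connected, $n\ge6$, and the set $L$ of its vertices of degree two is nonempty. Since $H$ is not a cycle, $H-L$ is a degree part. It is a split graph, so

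$$\text{every hole of } H \text{ meets } L.\tag{2}$$

The next proof contains the general construction.

**Lemma 6.4.** *The graph $H$ has both true twins and false twins.*

*Proof.* Suppose not. We give all medium and heavy vertices one type, chosen so that every $H$-free template is safe.

Choose $s\in L$ so that the distance $\ell$ between its two neighbors in $H-s$ is as large as possible. Since $n\ge6$, the vertex $s$ has at least three non-neighbors. We apply Lemma 3.2 with $g=n$. There is one light vertex $u$, the elements are medium, and all other vertices are heavy.

- For each group, take a copy of $H$. Identify $s$ with $u$, and identify the elements of the group with distinct non-neighbors of $s$. This copy without $u$ is a *group piece*.
- For each conflict $vw$, take a copy of $H-s$, and identify the two neighbors of $s$ with $v$ and $w$. This is a *conflict piece*.

To obtain $X(S)$, also join $u$ to the elements of $S$.

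In a witness, $u$ has a neighbor in every group, and it is not adjacent to both ends of any conflict. Otherwise $u$ and one piece induce $H$. Hence a valid selection exists.

Now let $S$ be valid, and suppose that a set $Y$ induces $H$ in $X(S)$. We identify $H$ with this copy. If $Y$ spans no edge of a conflict piece, then the connected set $Y\setminus\{u\}$ lies in one group piece. Then $Y$ is that piece together with $u$, and it spans one edge more than $H$ does. So $Y$ spans an edge of the piece $D$ of some conflict $vw$.

Since $D$ has only $n-1$ vertices, some cycle of $H$ contains this edge and a vertex outside $D$. It includes a $v$–$w$ path that uses no edge of $D$. By sparseness, every such path in $X(S)-u$ has at least $n$ edges. So $u,v,w\in Y$.

It also follows that $Y\setminus\{u,v,w\}$ can be partitioned into three pairwise anticomplete sets $I_{vw}$, $I_{uv}$, and $I_{uw}$, where the outside neighbors of each set $I_{xy}$ are among $x$ and $y$. Here $I_{vw}=(Y\cap D)\setminus\{v,w\}$, and the other two sets hang from $v$ and from $w$, respectively. Call the subgraph induced by $I_{xy}\cup\{x,y\}$ a *section*, and let $d_{xy}$ be the distance between $x$ and $y$ in it. The cycle above shows that all three distances are finite.

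We have $d_{vw}\ge\ell$. As $S$ is valid, we may assume that $w\notin S$, so $d_{uw}\ge2$. Shortest paths in the three sections form a hole. By (2), some vertex of $L$ has nonadjacent neighbors, so $\ell\ge2$. Thus every cycle that is not within one section has length at least five.

Both $I_{vw}$ and $I_{uw}$ are nonempty. If $I_{vw}$ were a single vertex, it would be in $L$, and without it its neighbors would be at distance $d_{uv}+d_{uw}>2=d_{vw}\ge\ell$. If $I_{uw}$ were a single vertex, the corresponding distance would be $d_{uv}+d_{vw}>\ell$. Both contradict the choice of $s$. Hence each of these two sets has at least two vertices.

Consequently, every section misses at least three vertices of $H$. Also, every vertex other than $w$ has at least three non-neighbors.

Consider the complete bipartite subgraph of Proposition 6.1(2). If both its sides had two or more vertices, then any two of its edges would lie on a common 4-cycle. It would then lie within one section, which is too small. So it is a star, and its center is $w$.

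Therefore $w$ is the only vertex of maximum degree, and $H-w$ is a degree part. It has at least six vertices and is neither complete nor edgeless, contradicting (E1). Thus $X(S)$ is safe, and $H$ is hard by Lemma 3.2, a contradiction. ∎

**Lemma 6.5.** *The graph $H$ does not have both true twins and false twins.*

*Proof.* Let $T=\{t,t'\}$ be true twins and $F=\{f,f'\}$ false twins. By 2-connectivity, $t\notin L$. By (E3), a degree part containing $T\cup F$ has no other vertex.

Suppose that $f\notin L$. Then $V(H)\setminus L=T\cup F$. By connectivity, $T$ is complete to $F$, and every vertex of $L$ is an ear on $T$ or on $F$. There is at least one ear on $F$. Thus $H$ is one of the graphs $R_{r,a}$ with $r\ge2$, and it is hard by Lemma 5.4. Therefore,

$$\text{all false twins of } H \text{ have degree two.}\tag{3}$$

Let $N(f)=\{x,y\}$. Let $\Delta$ be the maximum degree, and let $M$ be the set of vertices of degree $\Delta$. The degree parts $C=H-L$ and $D=H-M$ are in $\mathcal E$.

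*Case 1: $t\notin M$.* Then $V(D)=T\cup F$, so $L=F$ and $V(C)=T\cup M$.

Suppose that $\{x,y\}=T$. Then $t$ has degree at least four, so $\Delta\ge5$ and $C$ has at least six vertices. Hence $C$ is complete. But then $t$ has degree $\Delta+2$, which is impossible. So $x,y\in M$.

Suppose that $M$ has a third vertex $z$. In $C$, the vertex $z$ has degree $\Delta\ge4$, and $x$ has degree $\Delta-2$. By (E1), $C$ has exactly five vertices. So $\Delta=4$, and $z$ is universal in $C$. The vertex $t$ has degree three, so it is adjacent to $x$ or $y$. That vertex is adjacent to $t,t',z,f,f'$, contradicting $\Delta=4$.

Thus $M=\{x,y\}$, and $M$ is complete to $T\cup F$. If $x$ and $y$ are nonadjacent, then they violate (3). Otherwise $\overline H$ is a diamond plus two isolated vertices, which is hard by Lemma 5.3.

*Case 2: $t\in M$.* We first show that $\Delta\ge n-3$. Otherwise every vertex has at least three non-neighbors. Both sides of the subgraph in Proposition 6.1(2) then contain a non-edge, and together these give a $C_4$. By (2), one side has exactly two vertices. They are nonadjacent, and their neighborhood is exactly the other side. So they are false twins of degree $n-4=\Delta\ge3$, contradicting (3).

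Thus the set $W$ of non-neighbors of $t$ has at most two vertices.

We may assume that $F$ consists of ears on $T$. Indeed, otherwise $W=F$ and $\Delta=n-3$. All other vertices of $L$ are then ears on $T$. Moreover, $C$ contains $x$ and $y$, and both vertices of $T$ are universal in $C$. By (E4), $C$ is a diamond or complete. In the first case, $x$ and $y$ violate (3). In the second, $x$ has at least two non-neighbors, and they are ears on $T$. We take two of them as $F$.

Now $f$ and $f'$ are isolated in $D$, so $D$ is edgeless or $K_2+2K_1$. If $W=\emptyset$, then $M=T$. In this case $H$ is a book or the complement of a diamond plus two isolated vertices, and it is hard.

Otherwise, note that $W\cap M=\emptyset$, because a vertex of $W$ is anticomplete to $T\cup F$. Such a vertex has at most one neighbor in $D$, so $M\ne T$. Every vertex of $M\setminus T$ is anticomplete to $F$. Hence $|W|=2$, and every vertex of $M\setminus T$ is adjacent to all other vertices outside $F$.

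If $M\setminus T$ were a single vertex, then both vertices of $W$ would have a neighbor in $D$. They would form the only edge of $D$, and the vertex of $M\setminus T$ would be a cut vertex. So $|M\setminus T|\ge2$.

A vertex of $W$ forms a prison with $T$ and two vertices of $M\setminus T$. By (E1), it is not in $C$. Therefore $|M\setminus T|=2$, and $W$ consists of two ears on $M\setminus T$. In particular, $D$ is edgeless.

Every remaining vertex has neighborhood exactly $M$. By (3), there is at most one such vertex. Thus $H$ is $Q_4$ or $Q_5$, which is hard by Theorem 4.2. Every case has led to a contradiction. ∎

*Proof of Theorem 1.1.* Lemmas 6.4 and 6.5 contradict each other, so every graph outside $\mathcal E$ is hard. ∎

Together with the kernel for complete graphs [14], this gives the dichotomy.

**Corollary 6.6.** *Assume* NP $\not\subseteq$ coNP/poly, *and let $H$ have at least six vertices. Then $H$-free edge editing has a polynomial kernel if and only if $H$ is complete or edgeless.*

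## References

1. N. R. Aravind, R. B. Sandeep, and N. Sivadasan. Dichotomy results on the hardness of $H$-free edge modification problems. *SIAM Journal on Discrete Mathematics*, 31(1):542–561, 2017.
2. S. Bel Houari-Durand, E. Eiben, and M. Wahlström. Polynomial kernel and incompressibility for prison-free edge deletion and completion. In *STACS*, 2025.
3. H. L. Bodlaender, B. M. P. Jansen, and S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM Journal on Discrete Mathematics*, 28(1):277–305, 2014.
4. H. L. Bodlaender, S. Thomassé, and A. Yeo. Kernel bounds for disjoint cycles and disjoint paths. *Theoretical Computer Science*, 412(35):4570–4578, 2011.
5. L. Cai. Fixed-parameter tractability of graph modification problems for hereditary properties. *Information Processing Letters*, 58(4):171–176, 1996.
6. L. Cai and Y. Cai. Incompressibility of $H$-free edge modification problems. *Algorithmica*, 71(3):731–757, 2015.
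7. Y. Cao and Y. Ke. Improved kernels for edge modification problems. In *IPEC*, 2021. arXiv:2104.14510.
8. M. De Biasi and J. Lauri. On the complexity of restoring corrupted colorings. *Journal of Combinatorial Optimization*, 37, 2019.
9. S. Földes and P. L. Hammer. Split graphs. *Congressus Numerantium*, 19:311–315, 1977.
10. S. Guillemot, F. Havet, C. Paul, and A. Perez. On the (non-)existence of polynomial kernels for $P_l$-free edge modification problems. *Algorithmica*, 65(4):900–926, 2013.
11. S. Kratsch and M. Wahlström. Two edge modification problems without polynomial kernels. *Discrete Optimization*, 10(3):193–199, 2013.
12. D. Marx and R. B. Sandeep. Incompressibility of $H$-free edge modification problems: Towards a dichotomy. *Journal of Computer and System Sciences*, 125:25–58, 2022.
13. K. Tian, H. Pan, and M. Xiao. A kernelization meta-theorem for $H$-free edge modification. arXiv:2612.50795, 2026.
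14. D. Tsur. Kernel for $K_t$-free edge deletion. *Information Processing Letters*, 167, 2021.
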